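\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title[Continuity of infinitely degenerate weak solutions]{Continuity of infinitely degenerate weak solutions: all geometries in the plane, and a threshold in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedi\u{\i}'s operator $\partial_x^2+f(x)^2\partial_y^2$ is hypoelliptic however fast the smooth function $f$ vanishes at an isolated zero. Korobenko and Sawyer obtained continuity of weak solutions to homogeneous divergence form equations with matrix comparable to $\operatorname{diag}(1,f(x)^2)$, provided the coefficients depend only on $x$ and $\ln\frac1f$ is a structured geometry.

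We remove both restrictions. For bounded measurable $f$, arbitrary measurable coefficients and bounded data in divergence form, all weak solutions in the plane are continuous if and only if there is no interval on which $f$ vanishes almost everywhere. They obey a maximum principle and an intrinsic H\"older estimate with constants independent of $f$. In dimension $n\ge3$ there is a threshold instead. For $f(x)=|x|^{(\ln\ln 1/|x|)^\sigma}$, solutions of homogeneous equations are continuous when $\sigma<1$, and also when $\sigma=1$ and $n=3$, while bounded discontinuous solutions exist when $\sigma>1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A theorem of Fedi\u{\i} \cite{Fe} from 1971 says that $\partial_x^2+f(x)^2\partial_y^2$ is hypoelliptic whenever $f$ is smooth and vanishes only at the origin. The rate of vanishing matters only when a third variable is added. For $f=e^{-|x|^{-\sigma}}$, the operator $\partial_x^2+\partial_s^2+f(x)^2\partial_y^2$ is hypoelliptic exactly when $\sigma<1$, by Kusuoka and Stroock \cite{KuStr}.

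The corresponding question for rough equations is whether weak solutions to
\begin{equation}\label{quasi}
\dv\mathcal A(z,u)\nabla u=\phi,\qquad \mathcal A\approx\operatorname{diag}(1,\dots,1,f(x)^2),
\end{equation}
are continuous when the coefficients are only measurable. For finite type degeneracies see \cite{FrLa} and \cite{SaWh}. In the infinitely degenerate regime one writes $f(x)=e^{-F(|x|)}$ and compares the geometry $F$ with
\[
F_\sigma(r)=r^{-\sigma},\qquad F_{k,\sigma}(r)=\Big(\ln\frac1r\Big)\Big(\ln^{(k)}\frac1r\Big)^\sigma .
\]
The earlier results that follow all assume that $F$ is \emph{structured}, a list of five convexity and doubling conditions. Korobenko, Rios, Sawyer and Shen \cite{KoRiSaSh} proved local boundedness for $F\le F_\sigma$, and continuity for homogeneous equations with $F\le F_{3,\sigma}$, where $\sigma<1$ in both cases. They also found unbounded solutions for $n\ge3$ and $F_\sigma$, $\sigma>1$. Their more recent paper \cite{KoRiSaSh2} gives continuity for inhomogeneous equations in the plane, for $F_{3,\sigma}$ with $\sigma<\frac12$ and for $F_{k,\sigma}$ with $k\ge4$. It allows data in divergence form that vanish on the degenerate line at a Dini rate.

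Our starting point is the trace method of Korobenko and Sawyer \cite{KoSa}. For homogeneous equations in the plane and any structured geometry, it gives local boundedness, and it gives continuity if $\mathcal A$ depends on $x$ alone. For $\phi\ne0$ their continuity result also needs $F\le F_\sigma$ with $\sigma<1$, and continuity of $\phi$ in $y$.

We show that none of these restrictions is needed in the plane. We also show that in higher dimensions continuity is lost at $F_{2,1}$, long before local boundedness or hypoellipticity is lost. Table 1 makes the comparison.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Equation & Earlier work & This paper\\ \hline
$n=2$, $A(x)$, $\phi=0$ & continuous for structured $F$ & continuous whenever $f$ is not\\
$n=2$, $\mathcal A(z,u)$, $\phi=0$ & continuous for $F_{3,\sigma}$, $\sigma<1$ & a.e.\ zero on any interval,\\
$n=2$, divergence data & $F_{3,\sigma}$, $\sigma<\frac12$, Dini data & for all bounded data\\ \hline
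$n\ge3$, $\phi=0$ & continuous for $F_{3,\sigma}$, $\sigma<1$ & continuous for $F_{2,\sigma}$, $\sigma<1$\\
 & fails for $F_\sigma$, $\sigma>1$ & fails for $F_{2,\sigma}$, $\sigma>1$\\ \hline
\end{tabular}
\caption{Continuity of weak solutions}
\end{table}

\subsection{Preliminaries}

Points of $\mathbb R^n$ are written $z=(x,s,y)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$, with $s$ absent in the plane. Let $f=f(x)\ge0$ be bounded and measurable. Put $\nabla_f=(\partial_x,\nabla_s,f\partial_y)$ and let $-\dv_f$ be its formal adjoint. The space $W^{1,2}_f(\Omega)$ consists of those $u\in L^2(\Omega)$ with $\nabla_fu\in L^2(\Omega)$ in the sense of distributions, and $(W^{1,2}_f)_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. Mollification in $y$ commutes with $\nabla_f$, so smooth functions are locally dense. As usual, $\sup_{\partial\Omega}u$ is the infimum of those $k$ with $(u-k)_+\in(W^{1,2}_f)_0(\Omega)$.

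We study weak solutions $u\in W^{1,2}_f(\Omega)$ of
\begin{equation}\label{eq}
Lu\equiv\dv_f(B\nabla_fu)=\dv_fg,\qquad B\xi\cdot\xi\ge|\xi|^2,\quad |B\xi|\le\Lambda|\xi|,
\end{equation}
where $B(z)$ is measurable and need not be symmetric, and $g$ is a bounded vector field.

After freezing $u$ in the coefficients and multiplying by a constant, the operator in (\ref{quasi}) has this form. The admissible data of \cite{KoRiSaSh} and \cite{KoSa} satisfy $\int|\phi v|\le\|\phi\|_{X_f}\int|\nabla_fv|$ for all test functions $v$. By the Hahn--Banach theorem such a $\phi$ equals $\dv_fg$ with $\|g\|_\infty\le\|\phi\|_{X_f}$. So these data, and in particular bounded $\phi$, are included.

In the examples we use the familiar device of reading off the coefficients from a gradient and a flux. If $e\neq0$ and $|e|^2+|b|^2\le C\,e\cdot b$, then
\begin{equation}\label{matrix}
B=I-\frac{e\otimes e}{|e|^2}+\frac{b\otimes b}{e\cdot b}
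\end{equation}
is symmetric, $Be=b$, and its eigenvalues lie between two positive constants depending only on $C$.

\subsection{Statement of the three main results}

\begin{theorem}[inhomogeneous maximum principle]\label{TM}
Let $f\ge0$ be any bounded measurable function, $I$ a bounded interval, and $\Omega\subset I\times\mathbb R$ a bounded open subset of the plane. Every weak subsolution of (\ref{eq}) in $\Omega$ satisfies
\[
\sup_\Omega u\le\sup_{\partial\Omega}u+C|I|\,\|g\|_\infty ,
\]
where $C$ depends only on $\Lambda$.
\end{theorem}

Write $w=f^2$, $w(E)=\int_Ew\,dx$ and $w(a,b)=\int_a^bw\,dx$. The natural boxes centred at $(x_0,y_0)$ are
\[
Q_r=\{|x-x_0|<r,\ |y-y_0|<h(r)\},\qquad h(r)=\sqrt{r\,w(x_0-r,x_0+r)} .
\]

\begin{theorem}[continuity in the plane]\label{TC}
Let $f\ge0$ be bounded and measurable, with $w(I)>0$ for every nonempty open interval $I$. Then every weak solution of (\ref{eq}) in $\Omega\subset\mathbb R^2$ is continuous, and for concentric boxes $Q_\rho\subset Q_r\Subset\Omega$,
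\begin{equation}\label{holder}
\osc_{Q_\rho}u\le C\Big(\frac\rho r\Big)^\alpha\Big(\osc_{Q_r}u+r\|g\|_\infty\Big).
\end{equation}
The constants $C$ and $\alpha>0$ depend only on $\Lambda$.
\end{theorem}

\begin{remark}
The hypothesis is necessary. If $w(I)=0$, every locally square integrable function of $y$ solves $Lu=0$ in $I\times\mathbb R$.

The modulus is optimal apart from the value of $\alpha$. Suppose $f$ is even, and positive and nondecreasing for $x>0$, and let $Y(r)=\int_0^rf$. Then $h\ge Y$, so (\ref{holder}) gives the local modulus $(|x-x'|+Y^{-1}(|y-y'|))^\alpha$. On the other hand $u=x+\frac12\max\{|x|,Y^{-1}(|y|)\}$ solves a homogeneous equation, by (\ref{matrix}) with $e=\nabla_fu$ and $b=(1,0)$. For $F_\sigma$ our modulus at distance $\delta$ is a negative power of $\ln\frac1\delta$. The modulus in \cite{KoSa} is a negative power of $\ln\ln\ln\frac1\delta$.
\end{remark}

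For the last theorem let $f(x)=e^{-F(|x|)}$ for $0<|x|<r_*$. Of the structure conditions we keep only these:
\begin{equation}\label{struct}
F\in C^2(0,r_*),\qquad F(0+)=\infty,\qquad F'<0<F'',\qquad |F'(r)|\le C|F'(2r)| .
\end{equation}

\begin{theorem}[threshold in higher dimensions]\label{TT}
Let $n\ge3$ and assume (\ref{struct}).
\begin{enumerate}
\item Suppose $r|F'(r)|\le C(\ln\ln\frac1r)^\sigma$ for small $r$, where either $0<\sigma<1$, or $\sigma=1$ and $n=3$. Then every weak solution of $Lu=0$ in a domain $\Omega\subset\{|x|<r_*\}$ is continuous.
\item Suppose $r|F'(r)|\ge c(\ln\ln\frac1r)^\sigma$ for small $r$, where $c>0$ and $\sigma>1$. Then for some symmetric $B$, the equation $Lu=0$ has a bounded weak solution near the origin, no representative of which is continuous at the origin.
\end{enumerate}
\end{theorem}

Part (2) applies to every $F_\sigma$, $\sigma>0$. Since $r|F_{k,\sigma}'(r)|\approx(\ln^{(k)}\frac1r)^\sigma$, the theorem also decides every $F_{k,\sigma}$ in every dimension, with one exception: we have not settled $F_{2,1}$ when $n\ge4$. Discontinuous solutions for other classes of nonuniformly elliptic equations were found by Zhong \cite{Zh} and Guerra \cite{Gu}.

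The selection of lines with good traces comes from \cite{KoSa}. Playing level curves against energy in the plane goes back to Lebesgue; see \cite{OnZh} for its use in degenerate equations. To these we add a weighted energy inequality that holds for every $f$ (Lemma \ref{energy}), and a decomposition of strips according to $w$-mass rather than length. Section 4 borrows Widman's hole filling \cite{Wi}, Kahane's doubling measures \cite{Ka}, and the heat kernel version of the Beurling--Ahlfors extension due to Fefferman, Kenig and Pipher \cite{FeKePi}.

\section{Proof of the inhomogeneous maximum principle in $\mathbb R^2$}

Theorem \ref{TM} takes four steps, and Theorem \ref{TC} takes six more. Except in the two approximation arguments, we assume in Sections 2 and 3 that $\inf f>0$ and that $B$ and $g$ are defined on the whole plane. \emph{The constants $c,C$ depend only on $\Lambda$.}

The classical theory \cite[Chapter 8]{GiTr} is then available for qualitative purposes. In a vertical strip, the Dirichlet problem with constant data on each side has a unique bounded solution. That solution is uniformly continuous and has uniformly bounded energy on pieces of unit height, so exponentially decaying test functions are allowed. Bounded solutions in a strip obey the comparison principle.

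The word \emph{solution}, without qualification, refers to $Lu=0$. We use the inequalities of Caccioppoli and Moser,
\begin{equation}\label{cacc}
\int\eta^2|\nabla_fu_+|^2\le C\int|\nabla_f\eta|^2u_+^2,\qquad
\int\eta^2|\nabla_f\ln u|^2\le C\int|\nabla_f\eta|^2 .
\end{equation}
The first holds when $\eta u_+$ vanishes on the boundary. The second holds when $u>0$ and $\eta$ has compact support.

If $u$ is a solution inside a closed rectangle $P$ and continuous on $P$, the maximum principle shows that each $z\in P$ is joined to $\partial P$ by a continuum on which $u\ge u(z)$. We call it an \emph{upper continuum} from $z$, and define lower continua likewise.

\subsection{Estimates in a strip}

The constants $\gamma\in(0,\frac16]$ and $N_0\ge1$ below depend only on $\Lambda$, and are fixed in Steps two and three.

\begin{definition}
For a bounded open interval $I$ and a base point $x_0\in\overline I$, set
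\[
m(x)=\frac1{w(I)}\Big|\int_{x_0}^xw\Big|,\qquad D=D(I,x_0)=\int_Im(x)^\gamma\,dx .
\]
A height $H$ is \emph{admissible} for $(I,x_0)$ if $H\ge N_0\sqrt{w(I)D}$. We write $\theta(y)=e^{-|y|/H}$, so that $\int\theta^2dy=H$.
\end{definition}

For fixed $x_0$, the product $w(I)D$ increases with $I$. Moreover, for nested intervals $I_0\supset I_1\supset\cdots$ with a common base point,
\begin{equation}\label{sum}
w(I_{j+1})\le\tfrac34w(I_j)\ \text{ for all }j\quad\Longrightarrow\quad\sum_jD(I_j,x_0)\le C|I_0| .
\end{equation}
Indeed, for fixed $x$, the integrands with $x\in I_j$ are at most $1$ and grow at least geometrically in $j$.

\subsubsection{Step one}

Let $M,d>0$, and let $P=I\times J$ be a closed rectangle with
\[
|I|\le d,\qquad w(I)\ge M,\qquad \sqrt{Md}\le|J|\le4\sqrt{Md}.
\]
Call a compact set $K\subset P$ \emph{large} if its projection on the $x$-axis has $w$-measure at least $M$, or its projection on the $y$-axis has length at least $\sqrt{Md}$. The vertical sides of $P$ are large.

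\begin{lemma}\label{trace}
If $v\in W^{1,2}$ is continuous on $P$, and $K,K'$ are large, then
\[
\Big(\min_Kv-\max_{K'}v\Big)_+^2\le36\sqrt{d/M}\int_P|\nabla_fv|^2 .
\]
\end{lemma}

\begin{proof}
Let $E=\int_P|\nabla_fv|^2$. By Fubini's theorem, a large set meets either a vertical segment across $P$ on which $\int v_y^2dy\le E/M$, or a horizontal segment across $P$ on which $\int v_x^2dx\le E/\sqrt{Md}$. On either kind of segment $(\osc v)^2\le4\sqrt{d/M}\,E$. The rectangle $P$ contains segments of both kinds, so at most three of them connect $K$ to $K'$.
\end{proof}

\subsubsection{Step two}

\begin{lemma}\label{decay}
Let $H$ be admissible for $(I,x_0)$.
\begin{enumerate}
\item Let $k\in\mathbb N$ and let $u\in W^{1,2}$ be a solution in $I\times(-kH,kH)$, continuous up to the boundary, with $u\le0$ on the vertical sides. Then $u(x,0)\le e^{-2k}\max u_+$ for $x\in I$.
\item If $u$ is a bounded solution in $I\times\mathbb R$, with the same boundary regularity and $|u|\le e^{|y|/H}$ on the boundary, then $|u(x,0)|\le5$ for $x\in I$.
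\end{enumerate}
\end{lemma}

\begin{proof}
By iteration it suffices to prove (1) for $k=1$ and $u\le1$. Put
\[
I_j=\{x\in I:m(x)<2^{-j}\},\qquad H_j=2^{-j/4}H,\qquad M_j=2^{-j-2}w(I),\qquad d_j=2^{(j+2)\gamma}D .
\]
Let $h_j=\sqrt{M_jd_j}$ and $\Delta_j=H_j-H_{j+1}$. Since $\gamma\le\frac16$, we have $h_j/\Delta_j\le C2^{-j/6}/N_0$, which is at most $\frac12$ for large $N_0$. Let $t_j$ be the maximum of $u_+$ on $(\overline I\setminus I_j)\times[-H_j,H_j]$. Then $t_0=0$.

Suppose $t_{j+1}>t_j$. Then $t_{j+1}$ is attained at a point $(x,y)$ with $x\in I_j\setminus I_{j+1}$, say $x<x_0$. Let $a_i$ be the left endpoint of $I_i$, and let $P=[a_j,a_{j+2}]\times[y-h_j,y+h_j]$. Its width is at most $d_j$, since $m\ge2^{-j-2}$ there.

An upper continuum from $(x,y)$ cannot reach the left side of $P$. So it reaches the top or bottom, or else it crosses $[a_{j+1},a_{j+2}]$, which has mass $M_j$. In each case it is large for $(M_j,d_j)$.

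For $|y|\le H_j$ the function $(u-t_j)_+$ vanishes when $x\notin I_j$, and $w(I_j)\le8M_j$. Lemma \ref{trace}, followed by (\ref{cacc}) with a cutoff in $y$ alone, gives
\[
(t_{j+1}-t_j)^2\le C\sqrt{d_j/M_j}\,\frac{M_j}{\Delta_j}\le\frac{C2^{-j/6}}{N_0}.
\]
Hence $\sup_jt_j\le e^{-2}$ for large $N_0$, which proves (1).

For (2), let $S_k$ be the maximum of $|u|$ over $|y|\le kH$. Part (1) gives $S_k\le e^{k+1}+e^{-2}S_{k+1}$, so $S_0\le\sum_{k\ge0}e^{1-k}\le5$.
\end{proof}

\subsubsection{Step three}

Let $v_I$ be the bounded solution of $Lv=\dv_fg$ in $I\times\mathbb R$ with zero boundary values. The next lemma says that its energy cannot concentrate where the mass of $w$ does.

\begin{lemma}\label{energy}
If $|g|\le1$ and $H$ is admissible for $(I,x_0)$, then
\[
\int_{I\times\mathbb R}\theta^2m^\gamma|\nabla_fv_I|^2\le CDH .
\]
\end{lemma}

\begin{proof}
Write $v=v_I$. A dilation in $y$ multiplies $f$ and $H$ by the same factor, so we may assume $w(I)=1$.

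Suppose first that $x_0$ is the midpoint, say $I=(0,2b)$ and $x_0=b$. Since $\int_0^bxw\,dx=\int_0^bm\,dx\le D$, and similarly on the other half, we have $\int_Iwv^2dx\le D\int_Iv_x^2dx$. Testing the equation with $\theta^2v$ therefore gives, for large $N_0$,
\begin{equation}\label{total}
\int_{I\times\mathbb R}\theta^2|\nabla_fv|^2\le C|I|H .
\end{equation}

We now work in the half strip $0<x<b$, where $m'=-w$. Set
\[
\psi=\Big(1-\frac xb\Big)^2,\qquad E=\int\theta^2\psi m^\gamma|\nabla_fv|^2,\qquad \zeta(x,y)=\int_0^xm(t)^\gamma v_x(t,y)\,dt .
\]
An integration by parts shows that
\[
\nabla_f\zeta=m^\gamma\nabla_fv+(0,\gamma fT),\qquad T(x,y)=\int_0^xm^{\gamma-1}v_y\,w\,dt .
\]
Because $\psi$ is decreasing, for almost every $y$ we have
\begin{equation}\label{hardy}
\sup_x\psi\zeta^2\le D\int_0^b\psi m^\gamma v_x^2\,dx,\qquad
\int_0^b\psi m^{-\gamma}T^2w\,dx\le6\int_0^b\psi m^\gamma v_y^2\,w\,dx .
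\end{equation}
The first is the Cauchy--Schwarz inequality. The second is Hardy's inequality
\[
\int_0^\infty t^{-\gamma}\Big(\int_t^\infty\varphi\Big)^2dt\le\frac4{(1-\gamma)^2}\int_0^\infty t^{2-\gamma}\varphi^2\,dt
\]
in the variable $t=m(x)$, with $\varphi=t^{\gamma-1}\sqrt\psi\,|v_y|$.

Thus $\theta^2\psi\zeta$ is a legitimate test function in the half strip. With $q=1+|\nabla_fv|$, it gives
\[
E\le\int\theta^2\psi m^\gamma|\nabla_fv|+C\int\theta^2q\Big(\gamma\psi f|T|+\frac{\psi f|\zeta|}H+|\psi'\zeta|\Big).
\]
Note that $\int\theta^2\psi m^\gamma q^2\le2(E+DH)$, that $\int_0^bwm^{-\gamma}dx\le2$, and that $\int_0^b\psi'^2/\psi\,dx=4/b$. By Cauchy--Schwarz, (\ref{hardy}) and (\ref{total}),
\[
E\le\sqrt{EDH}+C\Big(\gamma+\frac{\sqrt D}H\Big)\sqrt{E(E+DH)}+C\sqrt{DE/b}\,\sqrt{bH}.
\]
Fix $\gamma$ small and $N_0$ large. Then $E\le CDH$. On $(b/2,b)$ we have $m^\gamma\le2D/b$, so (\ref{total}) allows us to drop $\psi$. The other half strip is treated in the same way.

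For a general base point, let $x_c$ be the midpoint and $m_c$ the function belonging to it. On a half of $I$ whose interior omits $x_0$ we have $m\ge m(x_c)$, so $m(x_c)^\gamma\le2D/|I|$. Also $|m^\gamma-m_c^\gamma|\le m(x_c)^\gamma$. Hence $D(I,x_c)\le3D$. After increasing $N_0$, the claim follows from the midpoint case and (\ref{total}).
\end{proof}

\subsection{The maximum principle}

\subsubsection{Step four}

We claim that
\begin{equation}\label{strip}
|v_I|\le C|I|\,\|g\|_\infty .
\end{equation}
Assume $|g|\le1$ and fix a point of the strip, which we may take to be $z=(x_0,0)$. We construct intervals $I=I_0\supset I_1\supset\cdots$ containing $x_0$.

Given $I_j=(a,b)$, let $m$ and $D$ belong to $(I_j,x_0)$, and put $H=N_0\sqrt{w(I_j)D}$ and $v=v_{I_j}$. One side of $x_0$, say the left, carries at least half the mass. The set of $\xi<x_0$ with $\frac18\le m(\xi)\le\frac14$ has mass $w(I_j)/8$ and lies within $8^\gamma D$ of $a$. By Lemma \ref{energy} it contains a point $\xi$ with
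\[
\int\theta^2v_y(\xi,y)^2dy\le\frac{CDH}{w(I_j)},\qquad \int\theta^2v(\xi,y)^2dy\le CD^2H .
\]
The second bound comes from integrating $v_x$ from $a$ to $\xi$. The one dimensional Sobolev inequality now gives
\[
\sup_y\theta^2v(\xi,y)^2\le C\int\theta^2\big(H^{-1}v^2+Hv_y^2\big)(\xi,y)\,dy\le CD^2 .
\]

Let $I_{j+1}=(\xi,b)$. Then $w(I_{j+1})\le\frac34w(I_j)$, and $H$ is admissible for $(I_{j+1},x_0)$. Lemma \ref{decay}(2) yields
\[
|v_{I_j}(z)-v_{I_{j+1}}(z)|\le CD(I_j,x_0).
\]
Since $\inf f>0$, we have $|I_j|\to0$, and the classical estimates give $v_{I_j}(z)\to0$. Summing with (\ref{sum}) proves (\ref{strip}).

By comparison with $v_I$, the bound (\ref{strip}) holds, with twice the constant, for the solution with zero boundary values in any bounded open subset of $I\times\mathbb R$.

Now let $f\ge0$ be merely bounded. Put $f_k=\max\{f,\varepsilon_k\}$ with $\varepsilon_k\searrow0$, and let $L_k$ be formed from $f_k$ and the same $B$.

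\begin{lemma}\label{approx}
Let $\Omega$ be bounded. Suppose $U_k\in W^{1,2}(\Omega)$, $U\in W^{1,2}_f(\Omega)$, and that $U_k\to U$ and $\nabla_{f_k}U_k\to\nabla_fU$ in $L^2$. Let $u_k\in U_k+W_0^{1,2}(\Omega)$ solve $L_ku_k=\dv_{f_k}g$. Then $u_k$ and $\nabla_{f_k}u_k$ are bounded in $L^2$, and $u_k$ converges weakly to the unique solution of (\ref{eq}) in $U+(W^{1,2}_f)_0(\Omega)$.
\end{lemma}

\begin{proof}
The bounds and the uniqueness follow from the energy inequality and the Poincar\'e inequality in $x$. Since $f\le f_k$, the sequence $u_k-U_k$ is bounded in $(W^{1,2}_f)_0(\Omega)$. If $u$ is a weak limit of a subsequence of $u_k$, then $\nabla_{f_k}u_k\rightharpoonup\nabla_fu$ along it, because $f_k\to f$ uniformly. So $u$ solves (\ref{eq}).
\end{proof}

Taking $U_k=0$, we obtain a solution $v\in(W^{1,2}_f)_0(\Omega)$ of (\ref{eq}) with $|v|\le C|I|\|g\|_\infty$. If $u$ is a subsolution and $t>\sup_{\partial\Omega}u$, testing $L(u-v)\ge0$ with $(u-v-t)_+$ gives $u\le v+t$. This proves Theorem \ref{TM}.

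\section{Proof of the continuity theorem in $\mathbb R^2$}

We again assume $\inf f>0$, until Step ten. Put $p=2/\gamma$.

\subsection{Crossing a strip}

\subsubsection{Step five}

\begin{definition}
An interval $J$ is an \emph{$(M,\delta)$-gate} if $|J|\le8\delta$, $w(J)\ge M/4$ and $w(J')\le2^pM$, where $J'$ is the open $\delta/2$-neighbourhood of $J$. Its \emph{median} $x^*$ divides $J$ into two parts of equal mass.
\end{definition}

\begin{lemma}\label{gate}
Let $J$ be an $(M,\delta)$-gate and $h_*=\sqrt{M\delta}$. If $u$ is a positive solution in $J'\times(-4h_*,4h_*)$, then $u(x^*,y)\le Cu(x^*,y')$ for $|y|,|y'|\le h_*$.
\end{lemma}

\begin{proof}
Let $P=\overline J\times[-2h_*,2h_*]$. By (\ref{cacc}),
\[
\int_P|\nabla_f\ln u|^2\le C(h_*/\delta+M/h_*)\le C\sqrt{M/\delta}.
\]
An upper continuum from $(x^*,y)$ and a lower continuum from $(x^*,y')$ are both large for $(M/8,8\delta)$. Apply Lemma \ref{trace} to $\ln u$.
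\end{proof}

\subsubsection{Step six}

Let $\omega=\omega_{a,b}$ be the bounded solution in $(a,b)\times\mathbb R$ that equals $0$ on $x=a$ and $1$ on $x=b$. In this step and the next, $\frac18\le b-a\le1$ and the base point is $b$. Thus $m(x)=w(x,b)/w(a,b)$.

The function $\omega-\frac{x-a}{b-a}$ has zero boundary values and solves (\ref{eq}) with $|g|\le8\Lambda$. So for admissible $H$, Lemma \ref{energy} gives
\begin{equation}\label{omega}
\int\theta^2m^\gamma|\nabla_f\omega|^2\le CDH .
\end{equation}

\begin{lemma}\label{upper}
Let $a<x<b$.
\begin{enumerate}
\item If $m(x)\ge\kappa>0$, then $\omega(x,y)\le C_\kappa D$.
\item If $w(x,b)\ge4w(b-\frac18,b)$, then $\omega(x,y)\le1-c_0$, where $c_0=c_0(\Lambda)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $y=0$ and define $\xi$ by $m(\xi)=\kappa/2$. Put $M=\kappa w(a,b)/2$ and $d=(2/\kappa)^\gamma D$, so that $\xi-a\le d$. In $[a,\xi]\times[-\sqrt{Md},\sqrt{Md}]$, an upper continuum from $(x,0)$ avoids the left side and is therefore large. Compare it with the left side by Lemma \ref{trace}, and use (\ref{omega}) with the least admissible $H$. This gives $\omega(x,0)^2\le C_\kappa\sqrt{d/M}\,DH\le C_\kappa D^2$.

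(2) Define $a_j$ by $m(a_j)=2^{-j}$, and let $k$ be the largest index with $a_{k+1}\le b-\frac18$. The hypothesis implies $x\le a_k$. For $j<k$ let $\omega_j=\omega_{a_j,b}$, and let $\pi_j$ be the supremum of $\omega_j$ on $(a_j,a_{j+1}]\times\mathbb R$. By (1), $\pi_j\le CD((a_j,b),b)$. Hence $\sum\pi_j\le C$ by (\ref{sum}).

We also have $\pi_j\le1-c$. To see this, test the equation with $\eta^2\omega_j/(1-\omega_j)$, where $\eta$ vanishes near $x=b$ but need not vanish on $x=a_j$. For $W=-\ln(1-\omega_j)$ we get $\int\eta^2|\nabla_fW|^2\le C\int|\nabla_f\eta|^2$, with both integrals over the strip. Let $M=w(a_j,b)/4$. Since $a_{j+2}\le b-\frac18$, the energy of $W$ on $[a_j,a_{j+2}]\times[y-\sqrt M,y+\sqrt M]$ is at most $C\sqrt M$. Lemma \ref{trace} with $d=1$, used as in (1), gives $W\le C$ on $(a_j,a_{j+1}]\times\mathbb R$.

Repeated comparison now gives $1-\omega\ge\prod_{j<k}(1-\pi_j)\ge c_0$ on $(a,a_k]\times\mathbb R$.
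\end{proof}

\subsubsection{Step seven (a converse to Step six)}

\begin{lemma}\label{lower}
Let $J$ be an $(M,\delta)$-gate with left endpoint $a+\delta/2$ and $J'\subset(a,b)$. If $w(a,b)\le2^pM$ and $D\le32\delta$, then $\omega(x^*,y)\ge c\delta$ for all $y$.
\end{lemma}

\begin{proof}
Take $a=0$ and $y=0$. Let $H=N\sqrt{M\delta}$, which is admissible for large $N$. Test the equation with $\theta^2(\min\{4x/\delta,1\}-\omega)$. Since $\int\omega_x^2dx\ge1$ on almost every horizontal line,
\[
H\le\int\theta^2|\nabla_f\omega|^2\le\frac C\delta\int_{x<\delta/4}\theta^2|\nabla_f\omega|+\frac CH\int\theta^2f|\nabla_f\omega| .
\]
By (\ref{omega}) and $\int wm^{-\gamma}dx\le CM$, the last term is at most $C\sqrt{M\delta}=CH/N$. Fix $N$ so large that it can be absorbed. Then
\[
\int_{x<\delta/4}\theta^2|\nabla_f\omega|\ge c\delta H .
\]

On $(0,x^*]$ we have $m\ge2^{-p-3}$. So by (\ref{omega}), the part of this integral with $|y|>KH$ is at most $Ce^{-K}\delta H$. For a large constant $K$, it follows that the energy of $\omega$ on $(0,\delta/4)\times(-KH,KH)$ is at least $c\delta H$. By (\ref{cacc}), $\omega(x_1,y_1)\ge c\delta$ at some point with $x_1\le\delta/2$ and $|y_1|\le2KH$.

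Lemma \ref{upper}(1) gives $\omega\le C\delta$ for $x\le x^*$. The interval $(0,x^*)$ has length at most $9\delta$, so a constant multiple of $H$ is admissible for it. By Lemma \ref{decay}(1),
\[
c\delta\le\omega(x_1,y_1)\le\max_{|y-y_1|\le CkH}\omega(x^*,y)+Ce^{-2k}\delta .
\]
Fix $k$ large. Then $\omega(x^*,y)\ge c\delta$ for some $|y|\le C\sqrt{M\delta}$. A bounded number of applications of Lemma \ref{gate} carries this bound to $y=0$.
\end{proof}

\subsubsection{Step eight}

\begin{lemma}\label{cross}
For every interval $(a,b)$ we have $\omega_{a,b}(x,y)\ge c_1$ when $x-a\ge\frac18(b-a)$, where $c_1=c_1(\Lambda)>0$.
\end{lemma}

\begin{proof}
The function $\varphi(x)=\inf_y\omega_{0,1}(x,y)$ is continuous and nondecreasing. By dilation and three comparisons, it suffices to show $\varphi(\frac12)\ge c$.

We may assume $\varphi(\frac12)\le c_0/4$. Choose $b\in(\frac12,1)$ with $\varphi(b)=c_0/2$. Since $\omega_{0,1}\ge\omega_{a,1}$, the mirror image of Lemma \ref{upper}(2) forces
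\begin{equation}\label{heavy}
w(a,b)<4w(a,a+\tfrac18),\qquad 0\le a\le\tfrac14 .
\end{equation}

Fix $a\in[0,\frac18]$. Choose $\delta\in(0,\frac1{16}]$ to maximize $\delta^pw(a+\delta,b)$, and put
\[
M=w(a+\delta,b),\qquad a'=a+\delta/2,\qquad J=(a+\delta,a+5\delta).
\]
We check the hypotheses of Lemma \ref{lower} on $(a',b)$. Clearly $J'\subset(a',b)$, and maximality gives $M\le w(a',b)\le2^pM$. If $\delta\le\frac1{32}$, then $w(a+2\delta,b)\le2^{-p}M$, so $w(J)\ge M/4$. If $\delta>\frac1{32}$, the same bound follows from (\ref{heavy}). Finally, for $0<t<b-a'$,
\[
w(a'+t,b)\le w(a+t/16,b)\le(16\delta/t)^pM,
\]
whence $D((a',b),b)\le\int_0^\infty\min\{1,(16\delta/t)^2\}\,dt=32\delta$.

By comparison, $\omega_{0,1}\ge\varphi(a)+\frac{c_0}4\omega_{a',b}$ in $(a',b)\times\mathbb R$. Lemma \ref{lower} therefore gives
\[
\varphi(a+5\delta)\ge\varphi(a)+5c\delta .
\]
It follows that the largest $a\in[0,\frac12]$ with $\varphi(a)\ge ca$ exceeds $\frac18$. Hence $\varphi(\frac12)\ge c/8$.
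\end{proof}

\subsection{Continuity of weak solutions}

\subsubsection{Step nine}

Centre the boxes at the origin. We claim that there are $K=K(\Lambda)\ge1$, and a point $x^*\in(-1,1)$ independent of $u$, such that
\begin{equation}\label{weakH}
\inf_{Q_{1/4}}u\ge c\,u(x^*,0)\qquad\text{for every positive solution $u$ in }Q_K .
\end{equation}

Choose $\delta\in(0,\frac12]$ to maximize $\delta^pw(-1+\delta,1-\delta)$, and put $M=w(-1+\delta,1-\delta)$. If $\delta>\frac14$, then $(-1+\delta,1-\delta)$ is an $(M,\delta)$-gate. If $\delta\le\frac14$, then $(1-2\delta,1-\delta)$ or its mirror image is one. Let $x^*$ be the median of this gate and $h_*=\sqrt{M\delta}$. Comparison with $\delta=\frac12$ gives $M\delta\ge\frac12w(-\frac12,\frac12)$, so $h(\frac14)\le h_*\le h(1)$.

Let $(x,y)\in Q_{1/4}$. By symmetry we may assume $x\le x^*$. Let $I=(-\frac12,x^*)$, with base point $-\frac12$. Then $w(I)\le M$, and for $0<t<|I|$,
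\[
w(-\tfrac12,x^*-t)\le w(-1+\tfrac t3,1-\tfrac t3)\le(3\delta/t)^pM .
\]
Thus $w(I)D\le6M\delta$, and $H=3N_0h_*$ is admissible.

Fix $k$ with $e^{-2k}\le c_1/2$. By Lemma \ref{gate}, $u\ge\tau\equiv c\,u(x^*,0)$ on $\{x^*\}\times[y-kH,y+kH]$. Apply Lemma \ref{decay}(1) to $\omega_{-1/2,x^*}-u/\tau$, and then Lemma \ref{cross}, to get
\[
u(x,y)/\tau\ge c_1-e^{-2k}\ge c_1/2 .
\]
We have used $u$ only on $(-1,1)\times(-Ch(1),Ch(1))$. This lies in $Q_K$ for large $K$, because $h(K)\ge\sqrt K\,h(1)$. So (\ref{weakH}) holds.

Applying (\ref{weakH}) to $u-\inf u$ and $\sup u-u$, and dilating, we get $\osc_{Q_{r/(4K)}}u\le(1-c)\osc_{Q_r}u$ for solutions of $Lu=0$. If $u$ solves (\ref{eq}), subtract the solution in $Q_r$ with zero boundary values. Theorem \ref{TM} then gives
\[
\osc_{Q_{r/(4K)}}u\le(1-c)\osc_{Q_r}u+Cr\|g\|_\infty .
\]
Iteration proves (\ref{holder}) when $\inf f>0$.

\subsubsection{Step ten}

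Let $f$ and $u$ be as in Theorem \ref{TC}, and let $\Omega'\Subset\Omega$ be a rectangle. Let $U_k$ be mollifications of $u$ in $y$, and choose $\varepsilon_k\searrow0$ with $\varepsilon_k\|\partial_yU_k\|_{L^2(\Omega')}\to0$. Lemma \ref{approx} gives solutions $u_k$ in $\Omega'$ with $u_k\rightharpoonup u$.

These are locally uniformly bounded. Indeed, by Theorem \ref{TM}, $u_k$ differs by a uniformly bounded function from the solution $u_k'$ of $L_ku_k'=0$ with the same boundary values. Both $u_k'$ and $\nabla_{f_k}u_k'$ are bounded in $L^2$. For $(x,y)$ in a compact subset of $\Omega'$ and a fixed small $r$, put
\[
d=2r,\qquad M=\min\{w(x-r,x),w(x,x+r)\}.
\]
By hypothesis and continuity, $M$ has a positive lower bound. Let $P=[x-r,x+r]\times[y-\sqrt{Md},y+\sqrt{Md}]$. The upper and lower continua of $u_k'$ from $(x,y)$ are large. So is the set where $|u_k'|^2$ is at most twice its mean over $P$, since it fills at least half of $P$. Lemma \ref{trace} now bounds $|u_k'(x,y)|$.

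Each $u_k$ satisfies (\ref{holder}) for the boxes of $f_k$. These contain the boxes of $f$ and converge to them, and the boxes of $f$ are neighbourhoods of their centres. So the $u_k$ are equicontinuous, and they converge locally uniformly to a representative of $u$. The estimate (\ref{holder}) passes to the limit, and Theorem \ref{TC} is proved.

\section{Proof of the threshold theorem in $\mathbb R^n$}

In this section constants may also depend on $n$ and $F$, and $r$ is always small.

\subsection{Continuity below the threshold}

The equation is elliptic off $x=0$, so by translation it suffices to consider the origin. Put
\[
R=R(r)=2+r|F'(r)|,\qquad\mu=\mu(r)=r/R .
\]
By hypothesis $R(r)\le\bar R(r)\equiv C(\ln\ln\frac1r)^\sigma$. By (\ref{struct}), $R$ and $\mu$ change by bounded factors when $r$ doubles, and $f(x)\approx f(r)$ for $|x-r|\le\mu$. Also, for $0\le t\le r$,
\begin{equation}\label{growth}
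f(r-t)\le Ce^{-t/\mu}f(r),\qquad ce^{ct/\mu}f(r)\le f(r+t)\le e^{t/\mu}f(r).
\end{equation}

The \emph{cell} centred at a point with $|x|=r$ is the box of radius $\mu$ in $x$ and $s$, and of radius $\mu f(r)$ in $y$. After rescaling, $L$ is uniformly elliptic on a cell. So the Harnack inequality and the $L^2$--$L^\infty$ estimate hold there with uniform constants. Finally, set
\[
\Pi(r,\rho)=\{|x|\le r,\ |s|\le\rho,\ |y|\le\rho f(r)\},\qquad\Sigma(r,\rho)=\Pi(r,\rho)\cap\{|x|=r\}.
\]

\subsubsection{Step one}

\begin{lemma}\label{poly}
If $u$ is a positive solution in $\Pi(4r,4r)$, then $\max_{\Sigma(r,r)}u\le R^C\min_{\Sigma(r,r)}u$.
\end{lemma}

\begin{proof}
Let $W=\ln u$. By (\ref{growth}), the cells at $|x|=r+\min\{r,C\mu\ln R\}$ have height at least $crf(r)$. A chain of $O(\ln R)$ cells through that level shows that
\[
W(\pm r,s,y)=W(\pm r,s,0)+O(\ln R)\qquad\text{on }\Sigma(r,r).
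\]

Let $\overline W(x,s)$ be the mean of $W$ over $|y|<rf(r)$. Consider balls in the $(x,s)$ variables whose doubles lie in $\{|x|<r,\ |s|<3r\}$. On such a ball of radius $\varrho$, (\ref{cacc}) bounds the mean of $|\nabla\overline W|^2$ by $C/\varrho^2$. So $\overline W$ has bounded mean oscillation on these balls.

On the ball of radius $\mu/8$ about $(\pm(r-\mu/2),s)$, where $|s|\le r$, we have $\overline W=W(\pm r,s,0)+O(\ln R)$. Any two such balls are joined by a Whitney chain of $O(\ln R)$ balls, and the lemma follows.
\end{proof}

\subsubsection{Step two}

\begin{lemma}\label{ascent}
There is $\kappa\in[0,1)$, with $\kappa>0$ if $n=3$, such that every positive solution in $\Pi(8r,8r)$ satisfies
\[
u(\pm r,0,0)\ge\exp(-CR^{1-\kappa}\ln R)\,u(\pm2r,0,0).
\]
\end{lemma}

\begin{proof}
A chain of $O(R)$ cells gives this with $\kappa=0$, and with any $\kappa$ if $R$ is bounded. So let $n=3$, let $R$ be large, and take the plus sign. For $\tau\in[r,2r]$ put
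\[
P_\varrho=\{|x-\tau|<\varrho,\ |s|<\varrho,\ |y|<\varrho f(\tau)\}.
\]
Let $\rho\le r/2$, and let $Z$ be a subsolution in $P_\rho$ with $0\le Z\le1$ and $Z=0$ for $x\ge\tau$. We claim that for a constant $a>0$,
\begin{equation}\label{one}
Z(x,0,0)\le C(\mu/\rho)^a\qquad\text{if }|x-\tau|\le\mu<\rho.
\end{equation}

Let $\theta=e^{-|y|/H}$ with $H=N\mu f(\tau)$, and let $E(\varrho)=\int_{P_\varrho}\theta^2|\nabla_fZ|^2$. By (\ref{growth}), $\int_0^\tau f^2v^2dx\le C\mu^2f(\tau)^2\int_0^\tau v_x^2dx$ whenever $v(\tau)=0$. For a large constant $N$, this absorbs the term containing $\theta'$ in the Caccioppoli inequality, and we obtain
\[
E(\varrho)\le\frac C{\varrho^2}\int_{P_{2\varrho}\setminus P_\varrho}\theta^2Z^2\le C\min\{H,\ E(2\varrho)-E(\varrho)\},\qquad\varrho\le\rho/2 .
\]
The bound by $H$ uses $n=3$. The other bound is the Poincar\'e inequality on each slice $y=\text{const}$, which is a square or a square annulus on half of which $Z$ vanishes. Filling the hole and iterating gives $E(C\mu)\le C(\mu/\rho)^{2a}H$ when $\rho/\mu$ is large. The $L^2$--$L^\infty$ estimate on a cell then gives (\ref{one}), which is trivial for bounded $\rho/\mu$.

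Put $\kappa=a/(2+2a)$, $k=\lfloor R^\kappa\rfloor$ and $\rho=r/(2k)$. Let $2r\ge\tau_0>\dots>\tau_k\ge r$ have gaps at most $\mu$, and normalize $\min_{\Sigma(\tau_0,\tau_0)}u=1$. Let $t_i$ be the maximum of $(1-u)_+$ on
\[
\{x=\tau_i,\ |s|\le r-i\rho,\ |y|\le(r-i\rho)f(\tau_0)\}.
\]
Then $t_0=0$. Translates of (\ref{one}), applied to $(1-u-t_i)_+\mathbf 1_{\{x<\tau_i\}}$, give $t_{i+1}\le t_i+C(k/R)^a$. Hence $t_k\le CR^{-a/2}\le\frac12$. By Lemma \ref{poly}, $u(\tau_k,0,0)\ge R^{-C}u(\tau_0,0,0)$. The interval $[r,2r]$ splits into $\lceil R/k\rceil$ such blocks, which proves the lemma.
\end{proof}

\subsubsection{Step three}

We now reach the degenerate hyperplane. Let $Z\ge0$ be a subsolution in $\Pi(r,\rho)$ that vanishes on $|x|=r$. The Caccioppoli inequality with a cutoff in $(s,y)$, and the Poincar\'e inequality in $x$, give $\int_{\Pi(r,\varrho)}Z^2\le\frac12\int_{\Pi(r,\varrho+Cr)}Z^2$. Therefore
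\begin{equation}\label{slab}
\int_{\Pi(r,r)}Z^2\le Ce^{-c\rho/r}\int_{\Pi(r,\rho)}Z^2,\qquad\rho\ge r .
\end{equation}

Let $u$ be a solution near $\Pi(r_0,2\rho)$. Let $r_k=2^{-k}r_0$, and suppose $\rho_k\ge r_k$ and $\sum\rho_k\le\rho$. Let $t_k$ be the maximum of $u_+$ on $\Pi(r_0,\rho+\sum_{i\ge k}\rho_i)\cap\{|x|\ge r_k\}$. Apply (\ref{slab}) and the estimate on a cell to $(u-t_k)_+\mathbf 1_{\{|x|<r_k\}}$. This gives
\begin{equation}\label{incr}
(t_{k+1}-t_k)_+^2\le\frac{Ce^{-c\rho_k/r_k}}{\mu(r_k)^nf(r_{k+1})}\sup_{\Pi'}\int_{\Pi'}u_+^2,
\end{equation}
where $\Pi'$ runs over the translates of $\Pi(r_k,\rho_k)$ in $(s,y)$ that lie in $\Pi(r_0,2\rho)$.

First take $\rho_k=\sqrt{r_k}$. Since $F(r)\le C\ln^2\frac1r$, the increments are summable. Applied to $\pm u$, this shows that weak solutions are locally bounded.

Next suppose $u\le1$. The right side of (\ref{incr}) is then at most
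\[
C(\rho_k/r_k)^{n-1}\exp\big(C\bar R(r_k)-c\rho_k/r_k\big).
\]
Take $\rho_k=C_1r_k(\bar R(r_k)+k)$ with $C_1$ large. Then $t_{k+1}-t_k\le2^{-k-2}$ and $\sum\rho_k\le C_2r_0\bar R(r_0)$. For a positive solution $u$, apply this to $1-u/\min_{\Sigma(r_0,2\rho)}u$ to get
\begin{equation}\label{inner}
\inf_{\Pi(r_0,\rho)}u\ge\tfrac12\min_{\Sigma(r_0,2\rho)}u\qquad\text{if }\rho\ge C_2r_0\bar R(r_0).
\end{equation}

Finally let $u$ be a positive solution in $\Pi(9r,9r)$, and let $r_0=2^{-j}r$ with $2^j\approx\bar R(r)^2$. Use (\ref{inner}) with $\rho=r/2$, then $j$ translates of Lemma \ref{ascent}, and then Lemma \ref{poly}. Since $\sigma(1-\kappa)<1$,
\[
\inf_{\Pi(r_0,r_0)}u\ge\exp\big(-C\bar R(r)^{1-\kappa}\ln^2\bar R(r)\big)\,u(r,0,0)\ge\Big(\ln\frac1r\Big)^{-1/2}u(r,0,0).
\]
So the essential oscillation of any solution decreases by the factor $1-(\ln\frac1r)^{-1/2}$ in passing from $\Pi(9r,9r)$ to $\Pi(r_0,r_0)$. Repeat with $r_0/9$ in place of $r$. The $i$th radius satisfies $\ln\frac1r\le Ci^2$, so the product of the factors is zero. This proves part (1) of Theorem \ref{TT}.

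\subsection{A discontinuous solution above the threshold}

By adding dummy variables we may assume $n=3$. We will build a supersolution $V$ in $\{s>0\}$ that is close to $1$ on $s=0$, but small at points tending to the origin. On each slice $y=\text{const}$ it comes from a quasiregular map with very rough boundary values. The roughness makes $|\nabla_{x,s}V|$ large enough to dominate the variation of $V$ from slice to slice.

\subsubsection{Step one}

\begin{lemma}\label{pattern}
For each $\alpha\in(0,1)$ there are $\varepsilon>0$ and a smooth map $G(s,d)$ from $\mathbb R\times(0,\infty)$ to $\mathbb C$ such that
\begin{enumerate}
\item $G-(s+i\varepsilon d)$ is bounded, and vanishes for $d\ge1$;
\item $|\nabla G|^2\le C\det\nabla G$, so that $|\nabla G|\approx|G_s|$, and $|\nabla^2G|\le C|G_s|/d$;
\item $c\max\{1,d^{\alpha-1}\}\le|G_s|\le C\max\{1,d^{-1}\}$;
\item the angle between $G_s$ and $i$ is at least $\pi/8$.
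\end{enumerate}
\end{lemma}

\begin{proof}
For $0<q<\frac12$, let $\nu_q$ be the $1$-periodic measure with $\nu_q[0,1]=1$ that divides the mass of each triadic interval among its three children in the proportions $q,1-2q,q$. Adjacent triadic intervals of equal length have comparable mass, so $\nu_q$ is doubling.

Put $k(t)=(3^{1/2}t^{3/2})^{1/\alpha}$. The sum $2k(q)+k(1-2q)$ is less than $1$ at $q=\frac13$, and greater than $1$ when $1-2q=3^{-1/3}$. Fix an intermediate $q$ where it equals $1$. Then $1-2q=3^{-a}$ with $\frac13<a<1$. With $\nu=\nu_q$ and $\nu'=\nu_{k(q)}$, triadic intervals of length at most $1$ satisfy
\begin{equation}\label{measures}
|I|^{-1/2}\nu(I)^{3/2}=\nu'(I)^\alpha,\qquad\nu(I)\le|I|^a .
\end{equation}
By doubling, the same holds up to constants for all intervals of bounded length.

In the upper half plane define
\[
\Psi(\zeta)=\frac{i\sqrt3}2+\frac12\int_0^1\frac{e^{2\pi it}+e^{2\pi i\zeta}}{e^{2\pi it}-e^{2\pi i\zeta}}\,d\nu(t),\qquad G_0'=-i\Psi^{3/2}.
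\]
Since $\re\Psi>0$, we have $\arg G_0'\in(-\frac{5\pi}4,\frac\pi4)$, and the Schwarz lemma gives $|G_0''|\le C|G_0'|/\im\zeta$. Let $I_\zeta$ be the interval with centre $\re\zeta$ and radius $\im\zeta$. For bounded $\im\zeta$,
\[
c\,\nu(I_\zeta)/|I_\zeta|\le\re\Psi\le|\Psi|\le C(\im\zeta)^{a-1}.
\]
Since $\Psi(i\infty)=e^{i\pi/3}$, we have $G_0'(i\infty)=1$. So we may choose $G_0$ with $G_0-\zeta$ a power series in $e^{2\pi i\zeta}$ without constant term. It is bounded because $\frac32(1-a)<1$. By (\ref{measures}), for bounded $\im\zeta$,
\begin{equation}\label{G0}
c\,\nu'(I_\zeta)^\alpha\le|G_0'(\zeta)|\im\zeta\le C .
\end{equation}

We next reparametrize by $\nu'$. Let $\chi$ be the inverse of $t\mapsto\int_0^td\nu'$. The inverse of a quasisymmetric map is quasisymmetric, so $d\chi$ is doubling. Let $X(\cdot,d)$ be the convolution of $\chi$ with the Gaussian of variance $d^2$, and put
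\[
P=X_s,\qquad\Phi=X+i\varepsilon dP .
\]
Doubling gives
\[
dP\approx\chi(s+d)-\chi(s-d),\qquad|X-\chi(s)|\le CdP,\qquad|\nabla^jP|\le C_jPd^{-j}.
\]
Fix $\varepsilon$ so small that $|\arg\Phi_s|\le\pi/8$. Since $X_d=dP_s$ and $P_d=dP_{ss}$,
\[
\det\nabla\Phi=\varepsilon P^2\big(1+d^2(\ln P)_{ss}\big)=\varepsilon P^2\,\mathrm{Var}/d^2 .
\]
Here $\mathrm{Var}$ is the variance of the probability measure proportional to $e^{-(s-t)^2/(2d^2)}d\chi(t)$. By doubling, $\mathrm{Var}\approx d^2$.

Thus $G=G_0\circ\Phi$ satisfies (2), (4) and the boundedness in (1). We also have $\nu'(I_\Phi)\approx d$ and $d|G_s|\approx|G_0'(\Phi)|\im\Phi$. So (\ref{G0}) gives (3) for bounded $d$.

As $d\to\infty$, the function $G-(s+i\varepsilon d)$ tends to a constant exponentially fast in $C^2$. Subtract that constant, cut off the remainder between $d_0/2$ and $d_0$ for a large $d_0$, and replace $G$ by $G(d_0s,d_0d)/d_0$. All four properties then hold.
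\end{proof}

\subsubsection{Step two}

Fix $\alpha\in(0,1)$ with $1/(1-\alpha)<\sigma$, and take $G$ from Lemma \ref{pattern}. For $r=4^{-j}$ put $\lambda=\ln\ln\frac1r$. With a large constant $K$, define continuous piecewise linear functions of $\tau\in[r,4r]$ by the values
\[
\begin{array}{c|cccc}
\tau& r&2r&3r&4r\\ \hline
\ell& r& r\lambda^{-1/(1-\alpha)}& r\lambda^{-1/(1-\alpha)}& r\\
T&4Kr&4Kr&16Kr&16Kr
\end{array}
\]
The hypothesis on $F$ gives
\begin{equation}\label{sep}
\ell(\tau)|F'(\tau)|\to\infty\qquad\text{as }\tau\to0 .
\end{equation}

For $0\le x\le\tau\le\tau_0$ and $0\le s\le s_0$, set
\[
\zeta=rG\Big(\frac sr,\frac{\tau-x+\ell}r\Big)-i\varepsilon(\tau+\ell),\qquad
\Theta(\zeta,T)=e^{-\zeta/T}+\frac1{\log(\zeta+T)},
\]
and let $\mathcal G(x,s,\tau)=\Theta(\zeta,T)$ and $\Gamma=|\mathcal G_s|$. We have $|\zeta-s|\le Cr$. Also $\zeta=s-i\varepsilon x$ when $x=0$ or $\tau\in\{r,4r\}$. So $\mathcal G$ and $\mathcal G_s$ are continuous across $\tau=4^{-j}$, and they are real on $x=0$.

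Fix $K$ large, and then take $s_0,\tau_0$ so small that $|\log(\zeta+T)|\ge10$. Both terms in
\[
-\Theta_\zeta=\frac{e^{-\zeta/T}}T+\frac1{(\zeta+T)\log^2(\zeta+T)}
\]
then have argument at most $\pi/16$ in absolute value. With $\xi=s/T$, we also have
\[
(1+\xi)e^{-\xi}\le C\lambda\Big(e^{-\xi}+\frac1{(1+\xi)\ln^2T}\Big),
\]
as one sees by treating $\xi\le4\lambda$ and $\xi>4\lambda$ separately. This is where the double logarithm enters. Differentiating $\Theta$ now gives
\[
|\Theta_\zeta|\le C/T,\qquad T|\Theta_{\zeta\zeta}|\le C|\Theta_\zeta|,\qquad|\Theta_T|+T|\Theta_{\zeta T}|\le C\lambda|\Theta_\zeta| .
\]

Where $T'\ne0$, Lemma \ref{pattern}(3) gives $\lambda=(\ell/r)^{\alpha-1}\le C|G_s|(1+\frac{\tau-x}\ell)$. Everywhere we have $\lambda+|G_s|\le Cr/\ell$. By the chain rule,
\begin{equation}\label{Gest}
0<\Gamma\le\frac C\ell,\qquad|\mathcal G_x|\le C\Gamma,\qquad|\mathcal G_\tau|\le C\Gamma\Big(1+\frac{\tau-x}\ell\Big),\qquad|\nabla_{x,s,\tau}\mathcal G_s|\le\frac{C\Gamma}\ell .
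\end{equation}
By Lemma \ref{pattern}(4), the angle between $\mathcal G_s$ and $-i$ is at least $\pi/16$. So at every point
\begin{equation}\label{dich}
|\re\mathcal G_s|\ge\Gamma/10\qquad\text{or}\qquad\im\mathcal G_s\ge\Gamma/5 .
\end{equation}

\subsubsection{Step three}

Let $Y(x)=\int_0^xf$. By convexity of $F$, $Y/f\le1/|F'|$. Put
\[
\Omega=\{|x|<\tau_0,\ |s|<s_0,\ |y|<Y(\tau_0)\},\qquad\Omega^+=\Omega\cap\{s>0\},
\]
and from now on let $\tau=\max\{|x|,Y^{-1}(|y|)\}$. We construct a locally Lipschitz function $V$ and a vector field $b$ on $\Omega^+\cap\{\tau>0\}$ such that
\begin{equation}\label{flux}
|b|+|\nabla_fV|\le C\Gamma,\qquad b\cdot\nabla_fV\ge c\Gamma^2,\qquad\dv_fb\le0 .
\end{equation}
We define them for $x,y>0$, extend $V$ evenly in $x$ and $y$, and reflect $b$ as a gradient.

\emph{The region $y>Y(x)$.} Here $\tau$ depends only on $y$. Set
\[
V=\re\mathcal G,\qquad b=(\im\mathcal G_s,\,-\im\mathcal G_x,\,0).
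\]
Then $\dv_fb=0$, and $b\cdot\nabla_fV=|\Theta_\zeta|^2\det\nabla G\ge c\Gamma^2$. By convexity and (\ref{sep}), $f(x)/f(\tau)\le e^{-(\tau-x)/\ell}$. So (\ref{Gest}) gives $|fV_y|\le\frac{f(x)}{f(\tau)}|\mathcal G_\tau|\le C\Gamma$.

\emph{The region $y<Y(x)$.} Here $\tau=x$. Let $v=\re\mathcal G(x,s,x)$ and $\beta=\im\mathcal G_s(x,s,x)$. By (\ref{Gest}), $|v_x|\le C_1\Gamma$. With $K_1=20(C_1+1)$, set
\[
V=v+K_1\Gamma\,\frac{Y(x)-y}{f(x)},\qquad
b=\Big(\beta-\frac\Gamma5,\ \ 200K_1v_s,\ \ -\frac\Gamma{10}\Big(1+\frac y{Y(x)}\Big)\Big).
\]
The quantity $\vartheta=\partial_x\frac{Y-y}f=1-|F'|\frac{Y-y}f$ lies in $[0,1]$. By (\ref{sep}) and (\ref{Gest}), as $\tau_0\to0$,
\[
\nabla_fV=(v_x+K_1\vartheta\Gamma,\ v_s,\ -K_1\Gamma)+o(\Gamma).
\]
Consequently
\[
b\cdot\nabla_fV\ge\Big(\frac{K_1}{10}-2C_1-o(1)\Big)\Gamma^2+K_1\Big[\vartheta\Gamma\Big(\beta-\frac\Gamma5\Big)+200v_s^2\Big].
\]
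The square bracket is nonnegative in both cases of (\ref{dich}). So $b\cdot\nabla_fV\ge\Gamma^2$ for small $\tau_0$. Moreover, by (\ref{sep}),
\[
\dv_fb\le\frac{C\Gamma}\ell-\frac{\Gamma f}{10Y}<0 .
\]

\emph{The interfaces.} The function $V$ is continuous across $y=Y(x)$. The flux of $(b_1,b_2,fb_3)$ along the normal $(-f,0,1)$ is $-f\beta$ on both sides of that surface. On $x=0$ we have $b_1=0$. Across $y=0$, the component $b_3$ jumps from $\Gamma/10$ down to $-\Gamma/10$, which adds a negative measure to the divergence. This proves (\ref{flux}).

\subsubsection{Step four}

Define $B$ in $\Omega^+$ by (\ref{matrix}) with $e=\nabla_fV$. Extend it to $\Omega$ so that $L$ commutes with $s\mapsto-s$, and multiply it by a constant so that (\ref{eq}) holds. Then $V$ is a supersolution in $\Omega^+\cap\{\tau>0\}$.

The formula for $\Theta$ shows that $V\ge-1$ everywhere and $V\ge\frac34$ on $s=0$. It also shows that $V\le\frac14$ on the open set
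\[
S=\{z\in\Omega^+:\ |y|>Y(|x|),\ s>3T(\tau)\},
\]
whose closure contains the origin.

Let $Z=(\frac12-V)_+$, extended by zero to $s\le0$. The set $\{\tau\le4r\}$ has volume at most $Cr^2f(4r)$, and $f(r)\le Cr$. So by (\ref{Gest}),
\[
\int_{\{\tau>0\}}|\nabla_fZ|^2\le C\sum_{r=4^{-j}\le\tau_0}\Big(\ln\ln\frac1r\Big)^{2\sigma}f(4r)<\infty .
\]
Since $|\nabla_f\tau|\le1$, the cutoffs $\min\{(\tau/r-1)_+,1\}$ have energy at most $Cf(2r)$, which tends to zero. As $Z$ is bounded, it follows that $Z\in W^{1,2}_f(\Omega)$ and that $Z$ is a subsolution in all of $\Omega^+$.

Let $u$ solve $Lu=0$ in $\Omega$ with the boundary values of $Z(x,s,y)-Z(x,-s,y)$. It is bounded by the maximum principle, and odd in $s$ by uniqueness. Hence $u-Z\in(W^{1,2}_f)_0(\Omega^+)$, and testing with $(Z-u)_+$ gives $u\ge Z$ in $\Omega^+$.

Thus $u\ge\frac14$ almost everywhere on $S$, and $u\le-\frac14$ almost everywhere on its mirror image. Both sets meet every neighbourhood of the origin in positive measure. This proves part (2) of Theorem \ref{TT}.

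\end{document}
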